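\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The Bergman kernel via a differential equation]{Asymptotic expansion of
the Bergman kernel via a differential equation in the Bargmann-Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the near-diagonal expansion, with all derivatives, of
the Bergman kernel of the powers of a positive line bundle. We pair the exact
kernel with a cut-off exponential and evaluate the pairing in two ways. This
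shows that the rescaled kernel satisfies, to every order, a linear differential
equation whose leading operator is the identity. Iterating the equation gives
the expansion. Apart from H\"ormander's estimate, the proof needs only Taylor's
formula, the mean value property and Cauchy's estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact complex manifold of dimension $n$, and let $(L,h)$ be a
positive Hermitian holomorphic line bundle on $M$. A local holomorphic frame
$e_L$ determines a potential $\vp$ by $h(e_L,e_L)=e^{-\vp}$, and
$\omega=\frac{\sqrt{-1}}{2\pi}\partial\dbar\vp$ is a K\"ahler form. Sections of
$L^k$ carry the inner product
\[
\langle s,s'\rangle_{L^2}=\int_M h^k(s,s')\,\frac{\omega^n}{n!}.
\]
The \emph{Bergman projection} $\Pi$ is the orthogonal projection onto
$H^0(M,L^k)$. Its kernel, the \emph{Bergman kernel}, is
$K=\sum_i s_i\boxtimes\overline{s_i}$, where $(s_i)$ is any orthonormal basis
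of $H^0(M,L^k)$.

A \emph{Bochner chart} at $x\in M$ consists of holomorphic coordinates $y$
centered at $x$ and a holomorphic frame $e_L$ for which
\begin{equation}\label{bochner}
\vp(y)=|y|^2+O(|y|^4).
\end{equation}
A family of Bochner charts, indexed by their centers $x$ in an open set
$X\subset M$, is \emph{smooth} if the charts are parametrized by a common ball
and the parametrizations and frames are smooth in $(x,y)$. Such families exist
near every point (\S\ref{appendix}). We write $K_x(y,y')$ for the function
representing $K$ in the chart and frame at $x$.

We prove the following theorem.

\begin{thm}[\cite{Ze}, \cite{Ca}, \cite{SZ}, \cite{HKSX}]\label{main}
Fix a smooth family of Bochner charts over $X$. There are polynomials
$c_j(u,\bar v)=\sum_{p,q}c_j^{p,q}(x)u^p\bar v^q$, with coefficients smooth in
$x$, such that $c_0=1$, $c_1=0$,
\[
c_j^{p,q}=0\quad\text{if }\ |p|+|q|>2j\ \text{ or }\ |p|+|q|\not\equiv j \pmod 2,
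\]
and the following holds. For each compact set $X_0\subset X$, each $T>0$ and all
integers $N,m\ge0$, there is a constant $C$ such that, for all large $k$,
\begin{equation}\label{mainest}
\Big\|K_x\Big(\frac{u}{\sqrt k},\frac{v}{\sqrt k}\Big)
-k^ne^{u\cdot\bar v}\sum_{j=0}^N\frac{c_j(u,\bar v)}{k^{j/2}}\Big\|_{C^m}
\le Ck^{n-\frac{N+1}{2}}.
\end{equation}
The norm is taken in all the variables $(x,u,v)$, over $x\in X_0$ and
$|u|,|v|\le T$.
\end{thm}

This contains Theorem 1.1 of Hezari, Kelleher, Seto and Xu \cite{HKSX}, where
$T=1$ and the right side has an additional factor $k^{m/2}$. At $u=v=0$ the
terms with odd $j$ vanish, and we recover the $C^\infty$ expansion of
$\sum_i|s_i(x)|^2_{h^k}$ in integer powers of $k$. Our contribution is the proof,
not the statement.

The leading term on the diagonal goes back to Tian \cite{Ti}. Zelditch \cite{Ze}
and Catlin \cite{Ca} deduced the full expansion from the parametrix of Boutet de
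Monvel and Sj\"ostrand \cite{BS}, and Shiffman and Zelditch \cite{SZ} treated the
rescaled kernel. The first coefficients were computed by Lu \cite{Lu} and by Lu
and Shiffman \cite{LS}. Dai, Liu and Ma \cite{DLM} gave a proof by heat kernel
methods; see also \cite{MM}.

Several more direct proofs are known. Berman, Berndtsson and Sj\"ostrand
\cite{BBS} construct a local reproducing kernel using contour deformation, the
Kuranishi trick and almost holomorphic extensions. Hitrik and Stone \cite{HS}
replace the Kuranishi trick by the inversion of a Fourier integral operator.
Hou \cite{Hou} develops a semiclassical symbol calculus. Liu and Lu \cite{LL}
invert Gram matrices of peak sections, whose size grows with $k$. The proof in
\cite{HKSX} perturbs the Bargmann-Fock kernel. It uses a shrinking cutoff, a
double induction to find the coefficients, and binomial identities to bound
their degrees. None of these constructions is needed below. In particular, we
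never have to show that a candidate kernel has a reproducing property.

\subsection{Sketch of proof}
Put $\eps=k^{-1/2}$ and $F(u,v)=k^{-n}K_x(\eps u,\eps v)$. In the variable
$z=y/\eps$, the inner product has a weight
$W\sim e^{-|z|^2}\sum_j\eps^ja_j(z,\bar z)$, where the $a_j$ are polynomials,
$a_0=1$ and $a_1=0$. For a fixed cutoff $\chi$, consider
\[
\int \chi(\eps z)\,F(z,v)\,e^{u\cdot\bar z}\,W\,dV(z).
\]
By H\"ormander's estimate, $\chi(\eps z)e^{\bar u\cdot z}$ is very close to a
global holomorphic section. So the reproducing property of $K$ evaluates the
integral as $e^{u\cdot\bar v}$. On the other hand, $F$ is holomorphic in $z$, and
integration against $e^{u\cdot\bar z-|z|^2}$ turns $z$ into $u$ and $\bar z$ into
$\partial_u$. Each $a_j$ thus becomes a differential operator $A_j$, and
\begin{equation}\label{key}
\big(1+\eps^2A_2+\dots+\eps^NA_N\big)F=e^{u\cdot\bar v}+O(\eps^{N+1}).
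\end{equation}
Cauchy's estimates allow us to iterate \eqref{key}, and each iteration gains a
factor $\eps^2$.

We define the $A_j$ and $c_j$ in \S\ref{local}. The two evaluations are carried
out in \S\ref{remainder} and \S\ref{global}, which gives the theorem for $m=0$.
Derivatives are treated in \S\ref{higher}. In \S\ref{computation} we recover the
known first correction, a computation not needed for Theorem \ref{main}.

\begin{prop}[The first correction]\label{c2}
Let $\vp_4(y,\bar y)$ be the quartic Taylor term of $\vp$, and let $\rho$ be the
scalar curvature at $x$. Then $c_2=\frac{\rho}{2}+\vp_4(u,\bar v)$. If $\vp_4$
has bidegree $(2,2)$, as in Bochner's normal form, this reads
\[
c_2=\frac\rho2-\frac14\sum\Rm_{\alpha\bar\beta\gamma\bar\delta}(0)\,
u_\alpha\bar v_\beta u_\gamma\bar v_\delta .
\]
\end{prop}

Several ingredients are borrowed. The polynomials $a_j$ and the Gaussian
integration of monomials come from \cite{HKSX}, the closest earlier work, and
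Taylor expansion in the parameter $k^{-1/2}$ is central to \cite{DLM}. The two
lemmas of \S\ref{global} are versions of standard steps found in \cite{Ti} and
\cite[\S3]{BBS}. In \S\ref{higher} we use the lift to $L^*$ of \cite{Ze,Ca} and
a familiar interpolation argument, used for instance in \cite{HS}.

The idea of obtaining the kernel by an inversion appears in \cite{LL,De,HS}.
Linear recursions and Neumann series for the coefficients of an expansion already
known to exist appear in \cite{En,Lo,Ch,AH}, and a formal version of the perturbed
Bargmann-Fock space is studied in \cite{CLL}. What appears to be new is the
derivation of \eqref{key} for the exact kernel, with its remainder, so that the
recursion itself proves that the expansion exists.

\subsection{Twisted bundle case}
The argument also applies to $L^k\otimes\mathcal E$, for a Hermitian holomorphic
vector bundle $\mathcal E$. Choose holomorphic frames of $\mathcal E$, smooth in
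$x$, in which the metric is $H(y)=I+O(|y|^2)$, and multiply $W$ by $H(\eps z)$.
Then $F$, $a_j$ and $c_j$ are matrices, and one works with each column of $F$. In
\S\ref{higher}, the total space of $L^*\oplus\mathcal E^*$ replaces that of $L^*$.

\subsection{Notations and conventions}
The letters $p,q$ are multi-indices, $u\cdot\bar v=\sum u_\alpha\bar v_\alpha$,
and $B(a)=\{z\in\C^n:|z|<a\}$. We let $dV$ be $\pi^{-n}$ times Lebesgue measure.
Then
\[
\int_{\C^n}e^{-|z|^2}dV=1,\qquad \frac{\omega^n}{n!}=\Omega\,dV,\qquad
\Omega=\det(\partial_\alpha\dbar_\beta\vp)=1+O(|y|^2).
\]
At the center of a Bochner chart,
$\Rm_{\alpha\bar\beta\gamma\bar\delta}
=-\partial_\alpha\dbar_\beta\partial_\gamma\dbar_\delta\vp$ and
$\rho=\sum\Rm_{\alpha\bar\alpha\gamma\bar\gamma}$.

Fix a compact set $X_0\subset X$. We usually omit $x\in X_0$ from the notation,
and all constants are uniform in $x$. By \eqref{bochner} there is an $r>0$ such
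that every chart contains $\overline{B(3r)}$ and
\begin{equation}\label{pinch}
\tfrac78|y|^2\le\vp(y)\le\tfrac98|y|^2,\qquad \tfrac12\le\Omega(y)\le2
\qquad\text{for }|y|\le3r.
\end{equation}
Fix $\chi\in C_c^\infty(B(2r))$ with $0\le\chi\le1$ and $\chi=1$ on $B(r)$.
Throughout, $\eps=k^{-1/2}\le r$.

We write $E=O(\eps^l)$ if, for \emph{every} $T$, there are $C$ and $k_0$ such that
$|E|\le C\eps^l$ for $k\ge k_0$ and $|u|,|v|\le T$. We write $E=O(\eps^\infty)$ if
this holds for all $l$. Because $T$ is arbitrary, Cauchy's estimates give the rule
\begin{equation}\label{cauchy}
E\text{ holomorphic in }u\text{ and }E=O(\eps^l)
\quad\Longrightarrow\quad\partial_u^q(u^pE)=O(\eps^l).
\end{equation}

\section{Local construction}\label{local}

The rescaled weight is
\[
W(\eps,z)=e^{-\vp(\eps z)/\eps^2}\,\Omega(\eps z).
\]
Let $\vp_j$ and $\Omega_j$ be the homogeneous Taylor terms of degree $j$ of $\vp$
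and $\Omega$. Define polynomials $a_j=\sum a_j^{p,q}z^p\bar z^q$ by expanding
$e^{|z|^2}W$ formally in $\eps$:
\begin{equation}\label{defa}
\sum_{j\ge0}\eps^ja_j
=\exp\Big(-\sum_{j\ge2}\eps^j\vp_{j+2}\Big)\Big(1+\sum_{j\ge2}\eps^j\Omega_j\Big).
\end{equation}
Say that a polynomial has \emph{type $j$} if each of its monomials has degree at
most $2j$ and congruent to $j$ modulo $2$. Types add under multiplication, and
$\vp_{j+2}$ and $\Omega_j$ have type $j$ when $j\ge2$. Hence $a_j$ has type $j$.
Also $a_0=1$ and $a_1=0$. Set
\[
A_jf(u)=\sum_{p,q}a_j^{p,q}\,\partial_u^q\big(u^pf(u)\big),
\]
so that $A_0$ is the identity and $A_1=0$.

\begin{prop}[Existence of coefficients]\label{coeff}
There are unique polynomials $c_j(u,\bar v)$ such that, as formal series in $\eps$,
\[
\Big(\sum_{j\ge0}\eps^jA_j\Big)\Big(e^{u\cdot\bar v}\sum_{j\ge0}\eps^jc_j\Big)
=e^{u\cdot\bar v}.
\]
We have $c_0=1$ and $c_1=0$. Each $c_j$ has type $j$, and its coefficients are
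smooth in $x$.
\end{prop}

\begin{proof}
Since $\partial_u(e^{u\cdot\bar v}c)=e^{u\cdot\bar v}(\partial_u+\bar v)c$, the
identity is equivalent to $c_0=1$ together with
\begin{equation}\label{recursion}
c_j=-\sum_{i=1}^j\sum_{p,q}a_i^{p,q}\,(\partial_u+\bar v)^q\big(u^pc_{j-i}\big),
\qquad j\ge1.
\end{equation}
This determines the $c_j$ and gives $c_1=0$. Each of the operators $u_\alpha$ and
$\partial_{u_\alpha}+\bar v_\alpha$ reverses parity and raises degree by at most
one. By induction, the $i$th term of \eqref{recursion} therefore has type
$i+(j-i)=j$. The coefficients of $c_j$ are polynomials in the Taylor coefficients
of $\vp$, which are smooth in $x$.
\end{proof}

\section{Remainder estimates}\label{remainder}

The operators $A_j$ describe how the weight acts on holomorphic functions.

\begin{prop}[Local identity]\label{localid}
Let $f$ be continuous on $\C^n$, supported in $B(2r/\eps)$ and holomorphic on
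$B(r/\eps)$, with $|f(z)|\le e^{\frac58|z|^2}$. Then, uniformly in $f$,
\[
\int f(z)\,e^{u\cdot\bar z}\,W(\eps,z)\,dV(z)
=\sum_{j=0}^N\eps^jA_jf(u)+O(\eps^{N+1}).
\]
\end{prop}

This rests on two lemmas.

\begin{lemma}[Remainder of the weight]\label{taylor}
For $|z|\le2r/\eps$,
\[
\Big|W(\eps,z)-e^{-|z|^2}\sum_{j=0}^N\eps^ja_j(z,\bar z)\Big|
\le C_N\,\eps^{N+1}e^{-\frac34|z|^2}.
\]
\end{lemma}

\begin{lemma}[Gaussian integrals]\label{gauss}
Uniformly for $f$ as in Proposition \ref{localid},
\[
\int z^p\bar z^qf(z)\,e^{u\cdot\bar z-|z|^2}\,dV(z)
=\partial_u^q\big(u^pf(u)\big)+O(\eps^\infty).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{localid}]
Replace $W$ by the sum in Lemma \ref{taylor}. Since $\frac58-\frac34=-\frac18$,
the error is at most
\[
C_N\,\eps^{N+1}\int e^{|u||z|-\frac18|z|^2}dV(z)=O(\eps^{N+1}).
\]
Now apply Lemma \ref{gauss} to each monomial of $a_0,\dots,a_N$.
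\end{proof}

\begin{proof}[Proof of Lemma \ref{taylor}]
Let $0\le t\le\eps$, and let $\vp''$ be the real Hessian of $\vp$. The function
\[
\frac{\vp(tz)}{t^2}=\int_0^1(1-\tau)\,\vp''(\tau tz)(z,z)\,d\tau
\]
is smooth in $t$, including at $t=0$. It is at least $\frac78|z|^2$ by
\eqref{pinch}, and its $j$th derivative in $t$ is bounded by $C_j|z|^{j+2}$.
Similarly, $|\partial_t^j\Omega(tz)|\le C_j|z|^j$. Therefore
\[
|\partial_t^{N+1}W(t,z)|\le C(1+|z|)^{3N+3}e^{-\frac78|z|^2}\le C'e^{-\frac34|z|^2}.
\]
By \eqref{defa}, the Taylor coefficients of $W(t,z)$ at $t=0$ are $e^{-|z|^2}a_j$.
The lemma is now Taylor's formula in $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
By \eqref{cauchy} we may differentiate the formula in $u$, so it suffices to take
$q=0$. Put $z=u+w$. The integrand becomes
\[
\big[(u+w)^pf(u+w)\,e^{-\bar u\cdot w}\big]\,e^{-|w|^2}.
\]
For bounded $u$ and large $k$, the bracket is holomorphic in $w$ on $B(r/2\eps)$.
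By the mean value property on spheres, the integral over this ball equals
\[
u^pf(u)\int_{B(r/2\eps)}e^{-|w|^2}dV(w)=u^pf(u)+O(\eps^\infty).
\]
Outside the ball we have $|z|\ge r/2\eps-|u|$, and the integrand is at most
$|z|^{|p|}e^{|u||z|-\frac38|z|^2}$. This region contributes $O(\eps^\infty)$.
\end{proof}

\section{Local to global}\label{global}

For a section $s$ of $L^k$, let $s(z)$ be its coefficient in the frame
$e_L^{\otimes k}$ at the point $y=\eps z$. We use the rescaled inner product
$(s,s')=k^n\langle s,s'\rangle_{L^2}$ and its norm $\|\cdot\|$. In the chart, the
integrand of $(s,s')$ is
\[
s(z)\,\overline{s'(z)}\,W(\eps,z)\,dV(z).
\]
The function $z\mapsto F(z,v)=k^{-n}K_x(\eps z,\eps v)$ represents a global
holomorphic section $F_v$. The reproducing property says that
\begin{equation}\label{reproduce}
(s,F_v)=(\Pi s)(v)\qquad\text{for every square integrable section }s.
\end{equation}

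\begin{lemma}[Uniform upper bound]\label{upper}
Let $|z|,|v|\le2r/\eps$. If a square integrable section $s$ is holomorphic on the
unit ball centered at $z$, then $|s(z)|\le Ce^{\frac58|z|^2}\|s\|$. Moreover,
\[
|F(z,v)|\le Ce^{\frac58(|z|^2+|v|^2)}.
\]
\end{lemma}

\begin{proof}
On that ball, \eqref{pinch} gives
$W\ge\frac12e^{-\frac98(|z|+1)^2}\ge C^{-1}e^{-\frac54|z|^2}$. The first claim
follows from the sub-mean value inequality for the squared modulus of a
holomorphic function. Applied to $F_v$ at $v$, it gives
$\|F_v\|^2=F(v,v)\le Ce^{\frac58|v|^2}\|F_v\|$, so $\|F_v\|\le Ce^{\frac58|v|^2}$.
Apply it once more to $F_v$, this time at $z$.
\end{proof}

The one substantial result we quote is H\"ormander's estimate \cite{Ho,Dem}; see
also \cite[Theorem 1.5.5]{MM}. We need it in the following form: \emph{there is a
constant $C$ such that, for all large $k$ and all smooth sections $g$ of $L^k$,}
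\begin{equation}\label{hormander}
\|g-\Pi g\|\le C\|\dbar g\|.
\end{equation}
Here forms are measured with $\omega$ and $h^k$, and both $L^2$ norms carry the
same factor $k^{n/2}$.

\begin{lemma}[Global identity]\label{globalid}
Let $g_u$ be the smooth section given by $g_u(z)=\chi(\eps z)e^{\bar u\cdot z}$ in
the chart and by zero elsewhere. Then $(F_v,g_u)=e^{u\cdot\bar v}+O(\eps^\infty)$.
\end{lemma}

\begin{proof}
Only the cutoff contributes to $\dbar g_u$. So \eqref{hormander} and \eqref{pinch}
give
\[
\|g_u-\Pi g_u\|^2\le C\int_{|z|\ge r/\eps}e^{2|u||z|-\frac78|z|^2}dV(z)
=O(\eps^\infty).
\]
The section $g_u-\Pi g_u$ is holomorphic on $B(r/\eps)$, so its value at $v$ is
$O(\eps^\infty)$ by Lemma \ref{upper}. By \eqref{reproduce},
\[
(g_u,F_v)=(\Pi g_u)(v)=e^{\bar u\cdot v}+O(\eps^\infty).
\]
Take complex conjugates.
\end{proof}

\begin{thm}[Local to global]\label{C0}
Let $G_N=e^{u\cdot\bar v}\sum_{j=0}^N\eps^jc_j(u,\bar v)$. Then
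$F=G_N+O(\eps^{N+1})$ for every $N$.
\end{thm}

\begin{proof}
Let $f(z)=\chi(\eps z)F(z,v)$. By Lemma \ref{upper}, Proposition \ref{localid}
applies to $f/(Ce^{\frac58|v|^2})$. The integral of $f\,e^{u\cdot\bar z}W$ is
$(F_v,g_u)$, and $f=F(\cdot,v)$ on $B(r/\eps)$. Comparing with Lemma
\ref{globalid}, we obtain \eqref{key}:
\[
\sum_{j=0}^N\eps^jA_jF=e^{u\cdot\bar v}+O(\eps^{N+1}).
\]
By Proposition \ref{coeff}, $G_N$ satisfies the same equation. Hence $E=F-G_N$,
which is holomorphic in $u$, satisfies
\[
E=-\sum_{j=2}^N\eps^jA_jE+O(\eps^{N+1}).
\]
Lemma \ref{upper} gives $E=O(1)$. If $E=O(\eps^l)$, then $A_jE=O(\eps^l)$ by
\eqref{cauchy}, and the last display improves the bound to
$E=O(\eps^{\min(l+2,N+1)})$. After finitely many steps, $E=O(\eps^{N+1})$.
\end{proof}

Together with Proposition \ref{coeff}, this proves Theorem \ref{main} for $m=0$.

\section{Computation of the coefficients}\label{computation}

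\begin{proof}[Proof of Proposition \ref{c2}]
Regard polynomials in $(z,\bar z)$ as polynomials in $(u,\bar v)$, and put
$\Delta=\sum_\alpha\partial_{u_\alpha}\partial_{\bar v_\alpha}$. Expanding the
determinant gives $\Omega_2=\Delta\vp_4$, so $a_2=\Delta\vp_4-\vp_4$. The binomial
theorem gives $(\partial_u+\bar v)^qu^p=e^{\Delta}(u^p\bar v^q)$. Thus
\eqref{recursion} yields
\[
c_2=-e^\Delta a_2=\big(1+\Delta+\tfrac12\Delta^2\big)(1-\Delta)\vp_4
=\vp_4-\tfrac12\Delta^2\vp_4 .
\]
Finally, $\Delta^2\vp_4=-\rho$, and the part of $\vp_4$ of bidegree $(2,2)$ is
$-\frac14\sum\Rm_{\alpha\bar\beta\gamma\bar\delta}(0)\,
u_\alpha\bar v_\beta u_\gamma\bar v_\delta$.
\end{proof}

\section{Higher order convergence}\label{higher}

We now regard $F$ and $G_N$ as functions of $(x,u,v)$. Since Theorem \ref{C0} holds
for every $N$, a crude bound on the derivatives of $F$ will be enough.

\begin{lemma}[Polynomial bound]\label{crude}
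For each compact set $D\subset X\times\C^{2n}$ and each $l$, we have
$\|F\|_{C^l(D)}\le Ck^l$ for large $k$.
\end{lemma}

\begin{proof}
A holomorphic section $s$ of $L^k$ defines a holomorphic function
$\hat s(\xi)=\xi^{\otimes k}(s)$ on the total space of $L^*$. Put
\[
\hat K(\xi,\eta)=k^{-n}\sum_i\hat s_i(\xi)\,\overline{\hat s_i(\eta)}.
\]
Let $\sigma(x,y)\in L^*$ be the dual of the frame $e_L$ at the point $y$ of the
chart at $x$. The map $\sigma$ is smooth and independent of $k$, and
\begin{equation}\label{lift}
F(u,v)=\hat K\big(\sigma(x,\eps u),\sigma(x,\eps v)\big),\qquad
|\sigma(x,y)|^2=e^{\vp(y)}.
\end{equation}

Cover $M$ by finitely many compact sets of centers of Bochner charts. Lemma
\ref{upper} with $z=v=0$ then gives $\hat K(\xi,\xi)\le C$ whenever $|\xi|=1$. By
homogeneity and the Cauchy-Schwarz inequality,
$|\hat K(\xi,\eta)|\le C|\xi|^k|\eta|^k$. So for any fixed $b>0$, the function
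$\hat K$ is bounded independently of $k$ on the set $|\xi|,|\eta|\le1+2b/k$.

Cover the compact set $\{|\xi|\le2\}$ by finitely many fixed holomorphic charts.
Since $\hat K$ is holomorphic in $\xi$ and antiholomorphic in $\eta$, we may use
Cauchy's estimates on polydiscs of radius comparable to $1/k$. They bound the
derivatives of $\hat K$ of order at most $l$ by $Ck^l$ on the set
$|\xi|,|\eta|\le1+b/k$.

For $(x,u,v)\in D$ we have $\vp(\eps u),\vp(\eps v)\le C/k$, so the arguments of
$\hat K$ in \eqref{lift} lie in this set for a suitable $b$. Their derivatives in
$(x,u,v)$ are bounded independently of $k$. The chain rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X_0$ lies in one coordinate patch. Let
$D=X_0\times\overline{B(T)}\times\overline{B(T)}$, and let $D'$ be a compact
neighborhood of $D$ over that patch. For smooth $E$ and small $\tau>0$,
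\begin{equation}\label{interp}
\|E\|_{C^m(D)}\le C\big(\tau^{-m}\|E\|_{C^0(D')}+\tau\|E\|_{C^{m+1}(D')}\big).
\end{equation}
Indeed, on the ball of radius $\tau$ about a point of $D$, the Taylor polynomial of
$E$ of degree $m$ is bounded by $\|E\|_{C^0(D')}+C\tau^{m+1}\|E\|_{C^{m+1}(D')}$.
Rescaling to the unit ball and using the equivalence of norms on polynomials of
degree at most $m$ gives \eqref{interp}.

Apply \eqref{interp} with
\[
E=F-G_{N'},\qquad\tau=\eps^{N+2m+3},\qquad N'=N+m(N+2m+3).
\]
Theorem \ref{C0} holds for every compact set of centers, so
$\|E\|_{C^0(D')}\le C\eps^{N'+1}$. Lemma \ref{crude} and the smoothness of the
$c_j$ give $\|E\|_{C^{m+1}(D')}\le C\eps^{-2m-2}$. Both terms on the right of
\eqref{interp} are therefore at most $C\eps^{N+1}$. Since also
$\|G_{N'}-G_N\|_{C^m(D)}\le C\eps^{N+1}$, we conclude that
\[
\|F-G_N\|_{C^m(D)}\le C\eps^{N+1}.
\]
Multiplying by $k^n$ gives \eqref{mainest}.
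\end{proof}

\section{Appendix}\label{appendix}

We recall the standard construction of smooth families of Bochner charts; compare
\cite{LL}. Start with any chart and frame near a given point. For nearby $x$,
translate the coordinates so that $x$ is the origin. Let $P(y)$ be the sum of the
Taylor terms of $\vp$ of degree at most three that do not involve $\bar y$, with
the constant term halved. Replacing $e_L$ by $e^Pe_L$ replaces $\vp$ by
$\vp-2\Real P$. Next normalize the complex Hessian at the origin by the linear
change of coordinates given by its positive square root. Then
\[
\vp=|y|^2+2\Real\big(Q(y)\cdot\bar y\big)+O(|y|^4)=|y+Q(y)|^2+O(|y|^4),
\]
where $Q$ is a vector of holomorphic quadratic forms. The coordinates $y+Q(y)$
satisfy \eqref{bochner}. Every step is smooth in $x$, and the inverse function
theorem with parameters provides a common ball for the charts.

\begin{thebibliography}{HKSX}

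\bibitem[AH]{AH} S. Alexakis and K. Hirachi, \emph{Integral K\"ahler invariants and
the Bergman kernel asymptotics for line bundles}, arXiv:1501.02463.

\bibitem[BBS]{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, \emph{A direct
approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat.
\textbf{46} (2008), 197--217.

\bibitem[BS]{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e
des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque \textbf{34--35} (1976),
123--164.

\bibitem[Ca]{Ca} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, Analysis
and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem[CLL]{CLL} K. Chan, N. C. Leung and Q. Li, \emph{A geometric construction of
representations of the Berezin-Toeplitz quantization}, arXiv:2001.10869.

\bibitem[Ch]{Ch} L. Charles, \emph{Analytic Berezin-Toeplitz operators},
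arXiv:1912.06819.

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of
Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem[Del]{De} A. Deleporte, \emph{Toeplitz operators with analytic symbols},
arXiv:1812.07202.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$
d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e
k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982),
457--511.

\bibitem[En]{En} M. Engli\v{s}, \emph{The asymptotics of a Laplace integral on a
K\"ahler manifold}, J. Reine Angew. Math. \textbf{528} (2000), 1--39.

\bibitem[HKSX]{HKSX} H. Hezari, C. Kelleher, S. Seto and H. Xu, \emph{Asymptotic
expansion of the Bergman kernel via perturbation of the Bargmann-Fock model},
arXiv:1411.7438.

\bibitem[HS]{HS} M. Hitrik and M. Stone, \emph{Asymptotics for Bergman projections
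with smooth weights: a direct approach}, arXiv:2105.14402.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for
the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Hou]{Hou} Y.-C. Hou, \emph{Asymptotic of Bergman kernel}, arXiv:2202.03383.

\bibitem[LL]{LL} C.-J. Liu and Z. Lu, \emph{Abstract Bergman kernel expansion and its
applications}, arXiv:1105.0221.

\bibitem[Lo]{Lo} A. Loi, \emph{The Tian-Yau-Zelditch asymptotic expansion for real
analytic K\"ahler metrics}, Int. J. Geom. Methods Mod. Phys. \textbf{1} (2004),
253--263.

\bibitem[Lu]{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of
Tian-Yau-Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem[LS]{LS} Z. Lu and B. Shiffman, \emph{Asymptotic expansion of the
off-diagonal Bergman kernel on compact K\"ahler manifolds}, arXiv:1301.2166.

\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and
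Bergman kernels}, Progr. Math. \textbf{254}, Birkh\"auser, 2007.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, \emph{Asymptotics of almost holomorphic
sections of ample line bundles on symplectic manifolds}, J. Reine Angew. Math.
\textbf{544} (2002), 181--222.

\bibitem[Ti]{Ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic
manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian},
Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
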